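\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\mugr}{\mu_{\mathrm{gr}}}
\newcommand{\dfn}[1]{\textsf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
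\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Completion and Graded Countable Cohen-Macaulay Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auslander and Reiten proved that a graded Cohen-Macaulay ring has graded finite Cohen-Macaulay type if and only if its completion has finite type. We prove the corresponding theorems for countable, bounded and wild type, over an uncountable algebraically closed field $k$. The ring may have any dimension, weights and singular locus, and it may be a noncommutative order. The graded type is countable if and only if the completion has countably many indecomposable maximal Cohen-Macaulay modules up to the scaling action of $k^*$. The completion has families of indecomposables of unbounded dimension if and only if the ring has such families of graded modules. A three-dimensional isolated singularity shows that the scaling action cannot be left out. For standard graded commutative rings of characteristic zero it can, which answers a question of Stone for these fields.
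\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an uncountable algebraically closed field, and let $P=k[x_1,\dots,x_d]$, $d\gs0$, be a polynomial ring whose variables have positive degrees. A \dfn{graded order} is a $\Z$-graded $P$-algebra $\La$, with $P$ acting centrally, that is free of finite rank over $P$. By Noether normalization, every positively graded Cohen-Macaulay algebra $R$ with $R_0=k$ is a graded order. For $d=0$ the graded orders are the finite-dimensional $\Z$-graded algebras. A module over $\La$, or over the completion $\wh\La=\prod_j\La_j$, is \dfn{maximal Cohen-Macaulay} (MCM) if it is free of finite rank over $P$, respectively $\wh P$. The order $\La$ has \dfn{graded finite}, \dfn{countable} or \dfn{bounded Cohen-Macaulay type} if its indecomposable graded MCM modules, up to shift, are finite in number, countable in number, or of bounded rank. The same terms are used for $\wh\La$ without the word ``graded''. An MCM $\wh\La$-module is \dfn{gradable} if it is the completion of a graded one.

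Graded modules can be studied by projective geometry, as in the classification of standard graded rings of graded finite type by D.~Eisenbud and J.~Herzog \cite{EH}. To learn about the singularity in this way one needs a comparison theorem. M.~Auslander and I.~Reiten \cite{AR} supplied one for finite type: $R$ has graded finite type if and only if $\wh R$ has finite type, and then every MCM $\wh R$-module is gradable. Much has since been found out about infinite type, both for complete rings \cite{BGS,Sch,HL,BD} and for graded rings \cite{DG,St,St2,DT,FM,FPL}. The proof in \cite{AR}, however, rests on finite type and on an isolated singularity. In his study of graded countable type, B.~Stone asked for a countable version \cite[Question 2.11]{St}.

\begin{quest}\label{q}
If $R$ is standard graded and has graded countable Cohen-Macaulay type, does $\wh R$ have countable type? Is this so at least when $R$ has an isolated singularity?
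\end{quest}

In this paper we prove a countable version for all graded orders. For $\lambda\in k^*$ and a $\wh\La$-module $M$, the \dfn{twist} $M^\lambda$ is the space $M$ on which $a\in\La_j$ acts as $\lambda^ja$. This is an action of $k^*$ on isomorphism classes, and it fixes the gradable modules.

\begin{thm}\label{thm:A}
A graded order $\La$ has graded countable Cohen-Macaulay type if and only if the indecomposable MCM $\wh\La$-modules form countably many orbits under $k^*$. In that case, $\wh\La$ has countable type if and only if all of its MCM modules are gradable.
\end{thm}

The method applies beyond countable type. Let $\mu(\wh\La)$ be the supremum of the dimensions of families of indecomposable MCM $\wh\La$-modules, and let $\mugr(\La)$ be the same number for graded modules (Definition \ref{def:mu}). As in \cite{FR}, we call $\wh\La$ \dfn{wild} if $\mu(\wh\La)=\infty$, and we call $\La$ \dfn{graded wild} if $\mugr(\La)=\infty$.

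\begin{thm}\label{thm:B}
Every graded order $\La$ satisfies
\[
\mugr(\La)\ls\mu(\wh\La)\ls\mugr(\La)+1 .
\]
In particular, $\wh\La$ is wild if and only if $\La$ is graded wild.
\end{thm}

We also show that $\La$ has graded bounded type if and only if $\wh\La$ has bounded type (Theorem \ref{thm:width}). Example \ref{ex} is a three-dimensional normal domain with an isolated singularity, generated in degrees $1$ and $2$, whose graded type is countable and whose completion has uncountable type. So Question \ref{q} has a negative answer for general weights, and neither the group action in Theorem \ref{thm:A} nor the term $+1$ in Theorem \ref{thm:B} can be dropped. For standard graded commutative rings of characteristic zero the answer is positive (Theorem \ref{thm:std}). In dimension at least two, that last statement is assembled from known classifications.

The closest earlier work concerns $d=0$, where graded modules are modules over a Galois covering. There Gabriel \cite{Ga} and Gordon and Green \cite{GG} compared graded and ungraded modules. Dowbor and Skowro\'nski \cite{DS} described the nongradable modules by periodic infinite-dimensional graded ones, under additional hypotheses on the covering. A preprint of Drozd and Ovsienko \cite{DO} uses boxes to show that coverings with torsion-free group preserve tameness. With Drozd's dichotomy \cite{Dr}, Theorem \ref{thm:B} gives another proof of this for the group $\Z$, and we do not claim that case as new. For $d>0$ we know of no general comparison beyond finite type, apart from the gradability of rigid modules \cite{KMV}. We do not prove that $\mugr(\La)=1$ forces $\mu(\wh\La)=1$ when $d>0$, and we do not treat fields that are not algebraically closed.

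As in covering theory, we unroll a module $M$ into a periodic graded module $\wt M$. A map between two such modules has a \emph{symbol}, which records whether it can be cut off at one end (Section \ref{sec:sym}). Symbols detect gradability, and $\wt M$ can be truncated without leaving the class of MCM modules (Section \ref{sec:grad}). The main step is Theorem \ref{thm:reg}: if an algebra of symbols is not semisimple, then truncations carry arbitrarily many cross-ratios, and $\La$ is graded wild. If all these algebras are semisimple, one finite truncation determines $M$ up to twist.

\subsection{Preliminaries}
Modules over $\wh\La$ are finitely generated unless we say otherwise, and maps of graded modules have degree zero. The Krull-Schmidt theorem holds for $\wh\La$-modules and for finitely generated graded $\La$-modules. We write $(x)=(x_1,\dots,x_d)$. A \dfn{level} is a proper homogeneous ideal $I\subset P$ with $\dim_kP/I<\infty$, and we put $M_I=M/IM$.

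The following fact is \cite[Propositions 8 and 9]{AR} in the commutative case.

\begin{prop}\label{prop:AR}
Let $X$ and $Y$ be indecomposable graded MCM modules. Then $\wh X$ is indecomposable, and $\wh X\simeq\wh Y$ if and only if $X$ is isomorphic to a shift of $Y$. In particular, direct summands of gradable modules are gradable.
\end{prop}

\begin{proof}
Let $\Gamma$ be the graded ring of all $\La$-endomorphisms of $X$. The finite-dimensional graded algebra $\Gamma/(x)\Gamma$ is local in degree zero, hence local \cite[Theorem 3.1]{GG}. So $\End(\wh X)=\wh\Gamma$ is local. If $\wh X\simeq \wh Y$, split an isomorphism and its inverse into homogeneous parts. Then $1_X=\sum_jg_{-j}f_j$ is a finite sum, and one of its terms is a unit. The converse is clear.
\end{proof}

\section{Families and Fields of Definition}

In this section we define the numbers in Theorem \ref{thm:B} and relate them to transcendence degrees. For finite-dimensional algebras, compare \cite{BR}.

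\begin{defn}\label{def:mu}
Let $B$ be an irreducible affine variety with coordinate ring $O$. A \dfn{graded family} over $B$ is a graded $\La\otimes_kO$-module that is free of finite rank over $P\otimes_kO$. A \dfn{family} of $\wh\La$-modules is a $\La\otimes_PO[[x]]$-module that is free of finite rank over $O[[x]]$. A family of either kind is \dfn{effective} if its fibres over the points of $B(k)$ are indecomposable and each isomorphism class occurs at only countably many points. We write $\mugr(\La)$ and $\mu(\wh\La)$ for the supremum of $\dim B$ over effective families of the two kinds.
\end{defn}

The fibres of a graded family share one Hilbert series. So by Proposition \ref{prop:AR} the completion of an effective graded family is effective, and $\mugr(\La)\ls\mu(\wh\La)$. Graded countable type implies $\mugr(\La)=0$.

Throughout, $k_0\subset k$ denotes a countable algebraically closed subfield that contains the structure constants of $\La$ in some homogeneous $P$-basis. We may enlarge $k_0$ to contain any countable set. An MCM module is given by matrices over $P$ or $\wh P$. Applying $\sigma\in\Aut(k/k_0)$ to their coefficients gives the \dfn{conjugate} module ${}^\sigma\!M$. Conjugation is a semilinear self-equivalence, and all constructions below are compatible with it. If a point of a variety is not algebraic over a countable field $K$, then it has uncountably many conjugates under $\Aut(k/K)$.

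\begin{lem}\label{lem:field}
If $\mugr(\La)\ls m$, then each indecomposable graded MCM module $X$ can be defined over a field $K\supset k_0$ of transcendence degree at most $m$. In particular ${}^\sigma\!X\simeq X$ for all $\sigma\in\Aut(k/K)$.
\end{lem}

\begin{proof}
The graded $\La$-module structures on the underlying graded $P$-module of $X$ form an affine $k_0$-variety. Isomorphism classes are the orbits of the connected group $G$ of graded $P$-automorphisms, and the indecomposable modules form a $k_0$-constructible set. Let $W$ be the smallest $k_0$-closed set that contains the orbit of $X$. It is irreducible and $G$-stable, the orbit contains a generic point of $W$, and $X$ lies in every nonempty $G$-stable $k_0$-open subset of $W$.

By Rosenlicht's theorem \cite{Ro}, some such open subset consists of indecomposables and has a geometric quotient $\pi$. Choose in it an irreducible affine locally closed $k_0$-subvariety $B$ on which $\pi$ is dominant and quasi-finite. The tautological family over $B$ is effective, so $\dim B\ls m$. Since $\pi(B)$ contains a dense $k_0$-open set, $X$ is isomorphic to a point of $B(k)$.
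\end{proof}

\section{Symbols}\label{sec:sym}

For a $\wh\La$-module $M$, let $\wt M$ be the graded $\La$-module with a copy of $M$ in every degree, where $a\in\La_j$ sends $v$ in degree $i$ to $av$ in degree $i+j$. Let $\Sigma(M,N)$ be the space of graded maps $\wt M\to\wt N$. Its elements are the sequences $f=(f_i)_{i\in\Z}$ of $k$-linear maps $M\to N$ such that
\begin{equation}\label{eq:seq}
f_{i+j}(av)=af_i(v)\qquad(a\in\La_j,\ v\in M).
\end{equation}
Sequences are composed termwise, and the shift $(zf)_i=f_{i+1}$ respects composition. The homomorphisms $M\to N$ are the constant sequences. More generally, $zf=\lambda f$ if and only if $f_i=\lambda^if_0$ with $f_0\in\Hom(M^\lambda,N)$. For each level $I$ we have $f_i(IM)\subset IN$, and therefore $\Sigma(M,N)=\varprojlim_I\Sigma(M_I,N_I)$.

\subsection{Modules of Finite Length}
Let $M$ and $N$ have finite length. Then \eqref{eq:seq} is a linear difference equation, and we use some elementary facts about such equations that are familiar in systems theory \cite{Wi}. Let $\Sigma_+$ and $\Sigma_-$ be the subspaces of sequences that vanish for $i\ll0$ and for $i\gg0$, respectively. Put
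\[
L(M,N)=\Sigma(M,N)/(\Sigma_++\Sigma_-).
\]
The class of a sequence is its \dfn{symbol}. Composition and $z$ are well defined on symbols. Fix $\ell\gs1$ such that $\La$ is generated over $k$ by homogeneous elements with degrees in $[-\ell,\ell]$.

\begin{lem}\label{lem:fin}
Let $M$ and $N$ have finite length.
\begin{enumerate}
\item A sequence with $\ell$ consecutive zero terms has zero symbol. In particular $\dim_kL(M,N)<\infty$.
\item For $\lambda\in k^*$, the map $z-\lambda$ is surjective on $\Sigma_++\Sigma_-$.
\item If a homomorphism $f\colon M\to N$ has zero symbol, then $f=\sum_ih_i$ for some $h\in\Sigma(M,N)$ with finitely many nonzero terms.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replace all terms to the left of the $\ell$ zeros by zero. This preserves \eqref{eq:seq} for $|j|\ls\ell$, hence for all $j$. The new sequence lies in $\Sigma_+$, and the difference lies in $\Sigma_-$.

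(2) A geometric series in $z^{-1}$ inverts $z-\lambda$ on $\Sigma_+$, and one in $z$ inverts it on $\Sigma_-$.

(3) Write $f=f^++f^-$ with $f^\pm\in\Sigma_\pm$, and take $h=(z-1)f^+=-(z-1)f^-$. The sum of its terms telescopes to $f$.
\end{proof}

A \dfn{partial sequence} on an interval $J\subset\Z$ is a family $(f_i)_{i\in J}$ that satisfies \eqref{eq:seq} whenever $i,i+j\in J$ and $|j|\ls\ell$. Suppose that $\dim M,\dim N\ls n$. Put $c=\ell n^2$ and $T=2c+\ell$, and call an interval \dfn{long} if it has at least $T$ elements.

\begin{lem}\label{lem:partial}
Every partial sequence on a long finite interval can be given a symbol in $L(M,N)$. This assignment is linear, respects composition, is unchanged by restriction to long subintervals, and sends the restriction of $f\in\Sigma(M,N)$ to the symbol of $f$.
\end{lem}

\begin{proof}
Let $V_s$ be the space of partial sequences on $[1,\ell]$ that extend to $[1,\ell+s]$. A partial sequence lies in $V_{s+1}$ exactly when it has an extension to $[1,\ell+1]$ whose last $\ell$ terms form an element of $V_s$. Hence the descending chain $V_s$ is constant as soon as two consecutive terms agree. Since $\dim V_0\ls c$, we get $V_c=V_{c+1}$. So every element of $V_c$ extends indefinitely to the right. The same holds on the left.

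Given a partial sequence on a long interval, delete $c$ terms at each end. What remains has at least $\ell$ terms and extends to an element of $\Sigma(M,N)$. We take the symbol of this extension. By Lemma \ref{lem:fin}(1) it does not depend on the extension, and the stated properties follow.
\end{proof}

\subsection{Maximal Cohen-Macaulay Modules}
Now let $M$ and $N$ be MCM $\wh\La$-modules. Put $L_I(M,N)=L(M_I,N_I)$. Let $L(M,N)$ be the quotient of $\Sigma(M,N)$ by the sequences whose symbol is zero at every level. We abbreviate $L(M,M)$ to $L(M)$, and likewise for $L_I$.

\begin{lem}\label{lem:lim}
We have $L(M,N)=\varprojlim_IL_I(M,N)$. If $\theta\in L(M,N)$ satisfies $z\theta=\lambda\theta$, then $\theta$ is the symbol of a sequence $f$ with $zf=\lambda f$. In particular, the fixed ring $L(M)^z$ is a quotient of $\End(M)$.
\end{lem}

\begin{proof}
The space $\Sigma(M_I,N_I)$ is closed in a product of finite-dimensional spaces, so it is linearly compact. Its subspace $\Sigma_I^0=\Sigma_++\Sigma_-$ is open by Lemma \ref{lem:fin}(1), hence closed. Inverse limits of linearly compact vector spaces are exact \cite{Je}. This gives the first claim. With Lemma \ref{lem:fin}(2) it also shows that $z-\lambda$ is surjective on $\varprojlim\Sigma^0_I$, which gives the rest.
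\end{proof}

If $X$ is a graded MCM module, then $L(\wh X)=0$. Indeed, let $f_i$ be the projection of $X_I$ onto its part of degree at most $i$. Then $f\in\Sigma_+$ and $1-f\in\Sigma_-$. So adding gradable summands to $M$ and $N$ changes neither $L(M,N)$ nor $L_I(M,N)$.

\section{Symbols and Gradable Modules}\label{sec:grad}

The goal of this section is to cut finitely generated graded MCM modules out of $\wt M$, and to use them to recognize gradable modules. We need filtrations whose associated graded module is MCM.

\begin{defn}
A \dfn{frame} of an MCM $\wh\La$-module $M$ is a $\wh P$-basis $e_1,\dots,e_r$, together with integers $n_1,\dots,n_r$, such that the subspaces $F_j=\bigoplus_a\wh P_{\gs j-n_a}e_a$ satisfy $\La_iF_j\subset F_{i+j}$.
\end{defn}

The next proof uses extended Rees algebras. These have been used to compare MCM modules over a Gorenstein ring and over its associated graded ring; see \cite{Pu}.

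\begin{lem}\label{lem:frame}
For each MCM $\wh\La$-module $M$ there is a gradable MCM module $W$ such that $M\oplus W$ has a frame.
\end{lem}

\begin{proof}
Let $\bP=\bigoplus_{j\in\Z}\wh P_{\gs j}$, and let $u$ be the element $1$ in degree $-1$. This Noetherian graded ring contains $P$, and $\bP/u\bP=P$ and $\bP/(u-1)=\wh P$. Its unique maximal homogeneous ideal is generated by the regular sequence $u,x_1,\dots,x_d$. So finitely generated graded $\bP$-modules have finite graded free resolutions.

Put $\bL=\La\otimes_P\bP$. Let $\mathcal X$ be the category of graded $\bL$-modules that are free of finite rank over $\bP$. It is closed under extensions and summands, and every finitely generated graded $\bL$-module has a finite resolution by objects of $\mathcal X$. Each $X\in\mathcal X$ has a $\bP$-split embedding in $\Hom_\bP(\bL,X)$, which is a sum of shifts of $\Omega=\Hom_\bP(\bL,\bP)$. Under these conditions, \cite[Theorem 1.1]{AB} provides for each finitely generated graded $\bL$-module $Y$ an exact sequence
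\[
0\to K\to X\to Y\to0,
\]
where $X\in\mathcal X$ and $K$ has a finite resolution by summands of sums of shifts of $\Omega$.

Take for $Y$ the $\bL$-submodule of $\wt M$ generated by finitely many generators of $M$, placed in degree zero. Reduction modulo $u-1$ is exact on graded modules and sends $Y$ to $M$. We get an exact sequence $0\to W\to X/(u-1)X\to M\to0$. Here $W$ is MCM, and it has a finite resolution by summands of sums of copies of the gradable module $\omega=\Hom_{\wh P}(\wh\La,\wh P)$. For MCM modules $N$ and $i>0$ we have $\Ext^i_{\wh\La}(N,\omega)=\Ext^i_{\wh P}(N,\wh P)=0$. Hence the sequence splits, and so does the first step of the resolution of $W$. Thus $W$ is gradable. A homogeneous $\bP$-basis of $X$ gives a frame of $X/(u-1)X$.
\end{proof}

For a framed module $N$ and $b\in\Z$, let $\cF(b)\subset\wt N$ be the graded submodule with $\cF(b)_i=F_{i-b}$. These submodules increase with $b$. A \dfn{lattice} in $\wt N$ is the image of $\cF(0)$, for some frame, under an automorphism of $\wt N$. For a lattice $\cA$ and a level $I$, we write $\overline\cA$ for the image of $\cA$ in $\wt{N_I}$.

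\begin{lem}\label{lem:lattice}
If $\cA$ is a lattice, then $\cA/I\cA=\overline\cA$. If $\cB\subset\cA$ are lattices, then $Z=\cA/\cB$ is a graded MCM module, and $Z_I=\overline\cA/\overline\cB$.
\end{lem}

\begin{proof}
In the category of graded $P$-modules, the module with $\wh P$ in every degree is $\prod_{n\in\Z}P(n)$, and its submodule $\bP$ is $\prod_{n\gs0}P(n)$. So every lattice is a $P$-direct summand of $\wt N$. This gives both formulas, and it shows that $Z$ is a $P$-direct summand of $\wt N$ as well. The sequence $x_1,\dots,x_d$ is regular on $\wt N$, so $\Tor_1^P(k,Z)=0$. Next, $\cB_i=N$ for $i\ll0$, so $Z$ is bounded below. Finally, $\overline\cA_i=0$ for $i\gg0$, so $Z/(x)Z$ has finite dimension. By the graded Nakayama lemma, $Z$ is free of finite rank over $P$.
\end{proof}

For $b\gs0$ we obtain the \dfn{truncation} $Y_b(N)=\cF(b)/\cF(-b)$. Given a level $I$, there is an integer $e\gs0$ such that the image $\overline F_j$ of $F_j$ in $N_I$ is $N_I$ for $j\ls-e$ and zero for $j\gs e$. It depends only on $I$ and the integers $n_a$. In each degree in $[e-b,b-e]$, the module $Y_b(N)_I$ is $N_I$. So for large $b$, a graded map $\varphi\colon Y_b(N)\to Y_b(N')$ induces a partial sequence on a long interval, and has a symbol $[\varphi]_I\in L_I(N,N')$. How large $b$ must be depends only on $I$ and the integers in the two frames. These symbols are compatible with composition and with change of level.

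\begin{prop}\label{prop:factor}
Let $f\colon M\to N$ and $g\colon N\to M'$ be homomorphisms of MCM $\wh\La$-modules. If both have zero symbol, then $gf$ factors through a gradable MCM module.
\end{prop}

\begin{proof}
By Lemma \ref{lem:frame} we may assume that $N$ is framed. Let $u$ act on $\wt N$ as the identity map from degree $i$ to degree $i-1$. For each level $I$, the module $\overline{\cF(0)}=\bigoplus_i\overline F_i$ is free over $(P/I)[u]$ on the $e_a$. Put
\[
S=k[u][[x_1,\dots,x_d]],\qquad \La_S=\La\otimes_PS,\qquad \cN=\varprojlim_I\overline{\cF(0)}.
\]
Then $\cN$ is a $\La_S$-module that is free of finite rank over $S$. We have $\cN/(u-1)\cN=N$. The quotient $\cN/u^n\cN$ is the completion of $\cF(0)/\cF(-n)$, so it is a gradable MCM module. Write $M_S=M\otimes_{\wh P}S$, and likewise for $M'$. We claim that $f$ and $g$ lift to $\La_S$-linear maps $M_S\to\cN$ and $\cN\to M'_S$.

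We first lift them modulo a level $I$. By Lemma \ref{lem:fin}(3), $f=\sum h_i$ on $M_I$ for a sequence $h$ with finitely many nonzero terms. The map $v\mapsto(h_i(v))_i$ from $M_I$ to $\wt{N_I}$ is $\La$-linear. After multiplication by a power of $u$ it lands in $\overline{\cF(0)}$, and it lifts $f$. Similarly, write $g=\sum h'_i$ on $N_I$. Send $v\in\overline F_j$, in degree $j$, to $\sum_ih'_i(v)u^{i-j}$. By \eqref{eq:seq} this is a $\La[u]$-linear map $\overline{\cF(0)}\to M'_I[u,u^{-1}]$. After multiplication by a power of $u$ it lands in $M'_I[u]$, and it lifts $g$.

The obstruction to lifting $f$ lies in $\Ext^1_{\La_S}(M_S,\cN)$. We have just seen that it vanishes in $\Ext^1_{\La_S}(M_S,\cN/I\cN)$ for every $I$. Compute these groups from a resolution of $M_S$ by finitely generated free modules. A cocycle for the obstruction is then a coboundary modulo $I$ for every $I$. By Krull's intersection theorem it is a coboundary. The same argument lifts $g$, and the claim holds.

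The composite of the two lifts has the form $\sum_{j\gs0}\theta_ju^j$, where the maps $\theta_j\in\Hom(M,M')$ tend to zero and $\sum\theta_j=gf$. Reduction modulo $u^{j+1}$ shows that $\theta_j$ factors through $\cN/u^{j+1}\cN$. The maps that factor through a gradable MCM module form a submodule of the finitely generated $\wh P$-module $\Hom(M,M')$. This submodule is closed, so it contains $gf$.
\end{proof}

Taking $f=g=1_M$ and using Proposition \ref{prop:AR}, we obtain a criterion.

\begin{cor}\label{cor:gradable}
An MCM $\wh\La$-module $M$ is gradable if and only if $L(M)=0$.
\end{cor}

This already extends the theorem of Auslander and Reiten. Define the \dfn{width} of a graded MCM module to be the number of distinct degrees in a homogeneous $P$-basis.

\begin{thm}\label{thm:width}
If the indecomposable graded MCM $\La$-modules have bounded width, then every MCM $\wh\La$-module is gradable. In particular, $\La$ has graded bounded Cohen-Macaulay type if and only if $\wh\La$ has bounded type.
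\end{thm}

\begin{proof}
Suppose that $N$ is not gradable. We may assume that $N$ is framed. Choose a level $I$ with $L_I(N)\neq0$. The identity of $Y_b(N)$ has nonzero symbol at this level, and hence so does the projection onto some indecomposable summand $Z$. By Lemma \ref{lem:partial}, $Z_I$ is nonzero in some degree of every long subinterval of $[e-b,b-e]$. Since $I$ is fixed, the width of $Z$ tends to infinity with $b$. The last statement follows from this and Proposition \ref{prop:AR}, because width is at most rank.
\end{proof}

\section{Symbols and Graded Representation Type}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}. We begin with a lemma on finite-dimensional algebras.

\begin{lem}\label{lem:unit}
Let $E$ be a finite-dimensional algebra, and let $f\in E$ with $f\notin fEf$. Then $vf\notin fEf$ for every unit $v$.
\end{lem}

\begin{proof}
Suppose that $vf=fyf$. Then $Ef=Efyf$, so right multiplication by $yf$ is surjective, hence bijective, on $Ef$. The identity of $Ef$ is therefore a polynomial in this operator without constant term. Applying it to $f$ shows that $f$ is a linear combination of the elements $f(yf)^n$ with $n\gs1$. These lie in $fEf$.
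\end{proof}

\begin{thm}\label{thm:reg}
Suppose that $\La$ is not graded wild, and let $M$ be an MCM $\wh\La$-module. Then $f\in fL(M)f$ for every $f\in L(M)$.
\end{thm}

\begin{proof}
Suppose that this fails for the symbol of $f\in\Sigma(M,M)$. We may assume that $M$ is framed. An inverse limit of nonempty finite-dimensional affine spaces is nonempty. So by Lemma \ref{lem:lim} there is a level $I$ such that $f\notin fEf$ in the finite-dimensional algebra $E=L_I(M)$. From now on, symbols are taken at this level.

\smallskip
\emph{Step 1: the modules.} Let $T$ be the constant of Lemma \ref{lem:partial} for $M_I$, and let $e$ be as in the definition of truncations. Each $f_i$ preserves $\wh P_{\gs j}M$ for all $j$. So there is $q\gs0$ with $f_i(F_j)\subset F_{j-q}$ for all $i$ and $j$. Fix $p\gs2$, and choose integers
\[
a_{p+1}<\dots<a_{2p}<a_1<\dots<a_p<0<b_{2p}<\dots<b_1
\]
in which consecutive terms differ by at least $2e+T+q$. Put $N=M^{2p}$. In $\wt N$ consider the lattices $\cA=\bigoplus_s\cF(b_s)$ and $\cB=\bigoplus_s\cF(a_s)$.

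Let $\eta$ be a $p\times p$ matrix with entries in $k^*$ whose first row and first column consist of ones. Put
\[
g_\eta=\begin{pmatrix}1&0\\ f\eta&1\end{pmatrix}\in\Aut(\wt N),\qquad Z_\eta=\cA/g_\eta\cB .
\]
The choice of $q$ ensures that $g_\eta\cB\subset\cA$, so $Z_\eta$ is a graded MCM module by Lemma \ref{lem:lattice}. In each degree in $[-T,T]$, the module $(Z_\eta)_I$ is $N_I$. Hence a graded map $\varphi\colon Z_\eta\to Z_{\eta'}$ has a symbol $\gamma=(\gamma_{st})$, which is a $2p\times2p$ matrix over $E$. Put $\delta=g_{\eta'}^{-1}\gamma g_\eta$.

\smallskip
\emph{Step 2: the conditions at the two ends.} We claim that
\begin{equation}\label{eq:ends}
\gamma_{st}=0\ \text{ if }b_t>b_s,\qquad\qquad\delta_{st}=0\ \text{ if }a_t>a_s .
\end{equation}
In degrees $i\gs-T$, both $(Z_\eta)_I$ and $(Z_{\eta'})_I$ are $\bigoplus_s\overline F_{i-b_s}$. For $i\ls b_t-e$ the $t$th summand is $M_I$. So the $(s,t)$ entry of $\varphi$ gives a partial sequence of maps $M_I\to\overline F_{i-b_s}\subset M_I$ on $[-T,b_t-e]$, with symbol $\gamma_{st}$. If $b_t>b_s$, it vanishes on the long subinterval $[b_s+e,b_t-e]$. This proves the first claim.

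In degrees $i\ls T$, the maps $g_\eta$ and $g_{\eta'}$ identify $\bigoplus_sM_I/\overline F_{i-a_s}$ with $(Z_\eta)_I$ and $(Z_{\eta'})_I$. For $i\gs a_s+e$ the $s$th summand is $M_I$. So the $(s,t)$ entry of $g_{\eta'}^{-1}\varphi g_\eta$ gives a partial sequence of maps $M_I\to M_I/\overline F_{i-a_t}\to M_I$ on $[a_s+e,T]$, with symbol $\delta_{st}$. If $a_t>a_s$, it vanishes on the long subinterval $[a_s+e,a_t-e]$. This proves the second claim.

\smallskip
\emph{Step 3: if $\gamma$ is invertible, then $\eta=\eta'$.} By \eqref{eq:ends}, $\gamma$ is upper triangular. Writing it in $p\times p$ blocks, we have
\[
\gamma=\begin{pmatrix}A&C\\0&D\end{pmatrix},\qquad
\delta=\begin{pmatrix}A+Cf\eta&C\\ Df\eta-f\eta'A-f\eta'Cf\eta&D-f\eta'C\end{pmatrix}.
\]
Again by \eqref{eq:ends}, the diagonal blocks of $\delta$ are lower triangular, and its lower left block is zero. So the off-diagonal entries of $A$ lie in $Ef$, and those of $D$ lie in $fE$. The vanishing of the lower left block now gives
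\[
\eta_{st}\,D_{ss}f\equiv\eta'_{st}\,fA_{tt}\pmod{fEf}\qquad(1\ls s,t\ls p).
\]
Since $E$ has finite dimension, the diagonal entries of the invertible triangular matrix $\gamma$ are units. So $D_{11}f$ has a nonzero class $v$ in the vector space $E/fEf$, by Lemma \ref{lem:unit}. The congruences with $s=1$ show that every $fA_{tt}$ has class $v$. Those with $t=1$ then show the same for every $D_{ss}f$. Hence $\eta_{st}=\eta'_{st}$ for all $s$ and $t$.

\smallskip
\emph{Step 4: counting parameters.} Let $m=\mugr(\La)$. Choose $k_0$ so that it contains the coefficients of the matrices of $M$ in its frame, and those of all $f_i(e_a)$. Then ${}^\sigma\!Z_\eta\simeq Z_{\sigma\eta}$ for $\sigma\in\Aut(k/k_0)$. Take $\eta$ with its $(p-1)^2$ free entries algebraically independent over $k_0$.

Decompose $Z_\eta$ into indecomposables. The symbols of the projections are orthogonal idempotents acting on $E^{2p}$, so at most $2p\dim E$ of them are nonzero. Let $Z^+$ be the sum of the corresponding summands. The projection $\varepsilon$ onto $Z^+$ has symbol $1$. By Lemma \ref{lem:field}, $Z^+$ can be defined over a field $K$ of transcendence degree at most $2pm\dim E$ over $k_0$.

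For $\sigma\in\Aut(k/K)$, the module $Z^+\simeq{}^\sigma\!Z^+$ is a summand of $Z_{\sigma\eta}$. So $\varepsilon=\psi\varphi$ for some maps $\varphi\colon Z_\eta\to Z_{\sigma\eta}$ and $\psi\colon Z_{\sigma\eta}\to Z_\eta$. The symbol of $\varphi$ is then invertible, and Step 3 gives $\sigma\eta=\eta$. Thus the entries of $\eta$ are algebraic over $K$, and $(p-1)^2\ls2pm\dim E$. This is false for large $p$.
\end{proof}

\begin{cor}\label{cor:ss}
Suppose that $\La$ is not graded wild, and let $M$ and $M'$ be MCM $\wh\La$-modules.
\begin{enumerate}
\item The algebra $L(M)$ is finite-dimensional and semisimple.
\item For each $s$, the map $x_s^2\cdot1_M$ factors through a gradable MCM module.
\item If $M$ is indecomposable and not gradable, then $M^\lambda\simeq M$ for only finitely many $\lambda$.
\item If $M$ and $M'$ are indecomposable, $L(M,M')\neq0$, and $\dim L(M)=\dim L(M')$, then $M'\simeq M^\lambda$ for some $\lambda$.
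\end{enumerate}
\end{cor}

\begin{proof}
If $M$ is indecomposable, then $L(M)^z$ is local or zero by Lemma \ref{lem:lim}. So its only idempotents are $0$ and $1$. We use this repeatedly.

(1) By Theorem \ref{thm:reg}, the image of $L(M)$ in each $L_I(M)$ has zero radical, and $L(M)$ is the inverse limit of these images. So $L(M)$ is a product of matrix algebras, and each image is a finite subproduct. The central idempotent $\varepsilon_I$ of that subproduct is fixed by $z$. If $\varepsilon$ is the symbol of the projection onto an indecomposable summand of $M$, then $\varepsilon_I\varepsilon$ is $0$ or $\varepsilon$. It equals $\varepsilon$ once $I$ is small enough. Hence $\varepsilon_I=1$ for some $I$.

(2) By \eqref{eq:seq} we have $fx_s=x_sz^{-\deg x_s}(f)$ for $f\in L(M)$, so $x_sL(M)$ is a two-sided ideal. It is nilpotent, since $L(M)$ embeds in some $L_I(M)$. Thus $x_s\cdot1_M$ has zero symbol, and Proposition \ref{prop:factor} applies.

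(3) An isomorphism $M^\lambda\to M$ gives a unit of $L(M)\ne0$ that is an eigenvector of $z$ with eigenvalue $\lambda$.

(4) Let $E=L(M\oplus M')$, with the idempotents $\varepsilon$ and $\varepsilon'$ of the two summands. The automorphism $z$ permutes the simple factors of $E$. Each of $\varepsilon$ and $\varepsilon'$ is supported on one orbit, and $\varepsilon'E\varepsilon\neq0$. So there is only one orbit, and $E\simeq\End_k(V)^r$ with the factors permuted cyclically.

On the first factor, $z^r$ is conjugation by an automorphism $\gamma$ of $V=\varepsilon V\oplus\varepsilon'V$ that preserves both summands. The centralizer of $\gamma$ on $\varepsilon V$ is isomorphic to the local ring $L(M)^z$. So $\gamma$ has a single Jordan block on $\varepsilon V$, and likewise on $\varepsilon'V$. The two blocks have the same size, because $\dim L(M)=\dim L(M')$. Hence there is an isomorphism $\theta_0\colon\varepsilon V\to\varepsilon'V$ with $\gamma\theta_0\gamma^{-1}=\lambda^r\theta_0$ for some $\lambda\in k^*$. Then $\theta=\sum_{i=0}^{r-1}\lambda^{-i}z^i\theta_0$ is an invertible element of $L(M,M')$ with $z\theta=\lambda\theta$.

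By Lemma \ref{lem:lim}, lift $\theta$ and $\theta^{-1}$ to sequences $f$ and $g$ with $zf=\lambda f$ and $zg=\lambda^{-1}g$. The composites $gf$ and $fg$ are endomorphisms with symbol $1\ne0$. They are units, because $\End(M)$ and $\End(M')$ are local. So $f_0\colon M^\lambda\to M'$ is an isomorphism.
\end{proof}

\subsection{Determination by One Truncation}
To use Corollary \ref{cor:ss}(4), we must lift sequences from a finite level. The next lemma is a variant of the lifting argument for isolated singularities in \cite{Di}. Gradable modules take the place of projective ones, which is why no hypothesis on the singular locus is needed.

\begin{lem}\label{lem:lift}
Given $q\gs1$ and a finite list $D$ of integers, put $I_0=(x_1^q,\dots,x_d^q)$. There is a level $I\subset I_0$, depending only on $q$ and $D$, with the following property. Let $X$ and $X'$ be graded MCM modules with $P$-bases of degrees $D$. Let $M$ and $M'$ be MCM $\wh\La$-modules such that every $x_s^2\cdot1_M$ factors through $\wh X$ and every $x_s^2\cdot 1_{M'}$ factors through $\wh{X'}$. Then each element of $\Sigma(M_I,M'_I)$ agrees modulo $I_0$ with an element of $\Sigma(M,M')$.
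\end{lem}

\begin{proof}
For a $\wh\La$-module $U$, let $U^\sharp=\prod_{i\in\Z}U$, with the action $(av)_{i+j}=av_i$ for $a\in\La_j$. This $\wh\La$-module is not finitely generated in general. The functor $U\mapsto U^\sharp$ is exact, and $\Sigma(M,U)=\Hom_{\wh\La}(M,U^\sharp)$. The action of $x_s$ on $U^\sharp$ is termwise multiplication by $x_s$, followed by a shift, and shifts are automorphisms of $U^\sharp$. If $U$ is the completion of a graded module, then regrouping homogeneous components gives $U^\sharp\simeq\prod_\Z U$, with the untwisted action on the right.

We choose exponents $n_1,\dots,n_d$ in turn and take $I=(x_1^{n_1},\dots,x_d^{n_d})$. Suppose that $J=(x_1^{n_1},\dots,x_{s-1}^{n_{s-1}})$ has been chosen, and put $t=x_s$.

First, there is an integer $h$, depending only on $D$ and $J$, such that $t^h$ kills the $t$-power torsion of $\Ext^1_\La(X,X'/JX')$. To see this, note that extensions of $X$ split over $P$. So this module embeds in the cokernel of
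\[
\Hom_P(X,X'/JX')\to\bigoplus_y\Hom_P(X,X'/JX'),\qquad\varphi\mapsto(y\varphi-\varphi y)_y,
\]
where $y$ runs over a $P$-basis of $\La$. As $X$ and $X'$ vary, these cokernels are the fibres of one finitely generated $P\otimes_kO$-module $Q$, where $O$ is a $k$-algebra of finite type. By Noetherian induction we may assume that $O$ is a domain, and we may invert a nonzero element of $O$. Let $Q_0$ be the $t$-power torsion of $Q$ and put $Q'=Q/Q_0$. By generic freeness we may assume that $Q'/tQ'$ is free over $O$. Then $t$ is injective on each fibre of $Q'$. So the $t$-power torsion of each fibre of $Q$ comes from $Q_0$, which gives $h$.

Put $U=M'/JM'$. By the two factorizations, multiplication by $t^4$ on $\Ext^1_{\wh\La}(M,U^\sharp)$ factors $\wh P$-linearly through a product of copies of $\Ext^1_{\wh\La}(\wh X,\wh{X'}/J\wh{X'})$. Hence $t^{h+4}$ kills the $t$-power torsion of $\Ext^1_{\wh\La}(M,U^\sharp)$. Set $n_s=q+h+4$.

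The element $t$ is a nonzerodivisor on $U^\sharp$, and $U^\sharp/t^nU^\sharp=(U/t^nU)^\sharp$ for all $n$. Given $\varphi\in\Sigma(M,U/t^{n_s}U)$, the obstruction $o\in\Ext^1_{\wh\La}(M,U^\sharp)$ to lifting it is killed by $t^{n_s}$. The obstruction to lifting its reduction modulo $t^q$ is $t^{n_s-q}o=0$. So $\varphi$ agrees modulo $I_0$ with an element of $\Sigma(M,U)$. Applying this for $s=d,d-1,\dots,1$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:label}
Suppose that $\La$ is not graded wild. There is a countable set $\Delta$ such that each nongradable indecomposable MCM $\wh\La$-module $M$ has at least one \dfn{label} $(\tau,Z)$, with $\tau\in\Delta$ and $Z$ an indecomposable graded MCM module, subject to the following rules.
\begin{enumerate}
\item If $M$ and $M'$ have labels $(\tau,Z)$ and $(\tau,Z')$ with $Z\simeq Z'$, then $M'$ is isomorphic to a twist of $M$.
\item If $(\tau,Z)$ is a label of $M$ and $\sigma\in\Aut(k/k_0)$, then $(\tau,{}^\sigma\!Z)$ is a label of ${}^\sigma\!M$.
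\end{enumerate}
\end{prop}

\begin{proof}
Make the following choices:
\begin{itemize}
\item a framed module $N=M\oplus W$ with $W$ gradable (Lemma \ref{lem:frame});
\item a graded MCM module $X$ such that every $x_s^2\cdot1_N$ factors through $\wh X$ (Corollary \ref{cor:ss}(2));
\item an integer $q$ such that $L_{I_0}(N)\neq0$ for $I_0=(x_1^q,\dots,x_d^q)$ (Corollary \ref{cor:gradable}).
\end{itemize}
Let $\tau$ consist of the integers in the frame, the degrees of a $P$-basis of $X$, the integer $q$, and $\dim L(M)$. Then $\tau$ determines the level $I$ of Lemma \ref{lem:lift}. It also determines an integer $b$ so large that maps between the truncations $Y_b$ have symbols at level $I$. Let $Z$ be an indecomposable summand of $Y_b(N)$ whose projection $\varepsilon$ satisfies $[\varepsilon]_{I_0}\neq0$. Any pair $(\tau,Z)$ obtained in this way is a label. Conjugating all the choices proves (2).

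In the situation of (1), $Z$ is isomorphic to a summand of $Y_b(N')$. So $\varepsilon=\psi\varphi$ for some maps $\varphi\colon Y_b(N)\to Y_b(N')$ and $\psi\colon Y_b(N')\to Y_b(N)$. Represent $[\varphi]_I$ and $[\psi]_I$ by sequences. By Lemma \ref{lem:lift}, these agree modulo $I_0$ with some $f\in\Sigma(N,N')$ and $g\in\Sigma(N',N)$. The symbol of $gf$ at level $I_0$ is $[\varepsilon]_{I_0}\neq0$. Hence $L(M,M')=L(N,N')\neq0$, and Corollary \ref{cor:ss}(4) applies.
\end{proof}

The two main theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\La$ has graded countable type. Then $\mugr(\La)=0$, so $\La$ is not graded wild. There are countably many gradable indecomposables, and countably many labels up to isomorphism. By Proposition \ref{prop:label}(1) there are countably many orbits. By Corollary \ref{cor:ss}(3), the orbit of a nongradable indecomposable is uncountable, which gives the last statement.

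Conversely, each gradable indecomposable is an orbit by itself. So if there are countably many orbits, then $\La$ has graded countable type by Proposition \ref{prop:AR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Only the second inequality remains, and we may assume that $m=\mugr(\La)$ is finite. Suppose that $(M_b)_{b\in B}$ is an effective family with $\dim B\gs m+2$. Choose $k_0$ so that $B$ and the family are defined over it. Let $b\in B(k)$ be generic over $k_0$, and put $M=M_b$.

There is an algebraically closed field $K\supset k_0$ of transcendence degree at most $m$ such that ${}^\sigma\!M$ is isomorphic to a twist of $M$ for all $\sigma\in\Aut(k/K)$. If $M$ is gradable, this is Lemma \ref{lem:field}. Otherwise, apply that lemma to the module $Z$ in a label of $M$, and use Proposition \ref{prop:label}.

The point $b$ has transcendence degree at least $2$ over $K$. Choose $\sigma\in\Aut(k/K)$ such that $b'=\sigma b$ has transcendence degree at least $2$ over $K(b)$. Then $M_{b'}={}^\sigma\!M\simeq M^\lambda$ for some $\lambda$. The module $M^\lambda$ is defined over the countable field $K'=K(b,\lambda)$, and $b'$ is not algebraic over $K'$. So $b'$ has uncountably many conjugates under $\Aut(k/K')$, and the fibres at all of them are isomorphic to $M^\lambda$. This contradicts effectiveness.
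\end{proof}

\section{Commutative Rings of Graded Countable Type}

We return to Question \ref{q}, and assume in this section that $k$ has characteristic zero. By Theorem \ref{thm:A}, the question is whether nongradable modules can occur. We first show that they can, even for a normal isolated singularity.

\begin{example}\label{ex}
Let $R$ be the quotient of $k[X_0,X_1,X_2,Y_0,Y_1,Y_2]$ by the $2\times2$ minors of
\[
\begin{pmatrix}X_0&X_1&Y_0&Y_1\\X_1&X_2&Y_1&Y_2\end{pmatrix},
\]
with $\deg X_i=1$ and $\deg Y_i=2$. We claim that $R$ has infinite, countable graded Cohen-Macaulay type, and that $\wh R$ has uncountable type.

With the standard grading, $R$ is the coordinate ring of $\PP^1\times\PP^1$ embedded by $\cO(1,2)$, a smooth quartic scroll. Here $X_i=a\,c^{2-i}d^i$ and $Y_i=b\,c^{2-i}d^i$, where $a,b$ and $c,d$ are coordinates on the two factors. The graded MCM modules for this grading are known \cite{FM,FMS}. Up to shift, all but finitely many of the indecomposables are Ulrich modules, and these have width one over a linear Noether normalization. The Ulrich modules generated in degree zero correspond to the extensions
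\[
0\to\cO(1,1)^{p}\to\mathcal E\to\cO(0,3)^{q}\to0 .
\]
There are no maps between the two line bundles, and
\[
\Ext^1(\cO(0,3),\cO(1,1))=\langle a,b\rangle\otimes H^1(\PP^1,\cO(-2))
\]
has dimension two. So these modules correspond to the representations of the Kronecker quiver.

By Theorem \ref{thm:width}, every MCM $\wh R$-module is gradable for the standard grading. Thus the indecomposable MCM $\wh R$-modules consist of a countable set, together with the regular Kronecker modules whose parameter lies in $\PP^1\smallsetminus\{0,\infty\}$. In particular $\wh R$ has uncountable type.

Now use the weights $1$ and $2$, which give the same completion. Twisting by $\lambda$ is induced by $a\mapsto\lambda a$, $b\mapsto\lambda^2b$. It multiplies the Kronecker parameter by $\lambda^{\pm1}$. So none of the modules with parameter different from $0$ and $\infty$ is gradable for these weights, and the graded type is countable. It is not finite, by \cite[Theorem 5]{AR}. Here $\mugr(R)=0$ and $\mu(\wh R)=1$.
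\end{example}

C.~Huneke and G.~Leuschke \cite{HL} asked whether an isolated singularity of countable type has finite type. The example shows that the analogue for positively graded rings is false.

\subsection{Standard Graded Rings}
For standard gradings the rings can be listed, and Question \ref{q} has a positive answer. Partial lists appear in \cite{St,St2}.

\begin{thm}\label{thm:std}
Let $R$ be a standard graded commutative Cohen-Macaulay $k$-algebra. The following are equivalent:
\begin{enumerate}
\item $R$ has graded countable Cohen-Macaulay type;
\item $\wh R$ has countable Cohen-Macaulay type;
\item $R$ is one of the following rings:
\begin{enumerate}
\item a polynomial ring, or a hypersurface defined by a quadric of corank at most one;
\item $k[x]/(x^n)$;
\item $k[x,y]/(xy(x+y))$ or $k[x,y]/(x^2y)$;
\item $k\oplus xA[x]$, where $A=k^3$ or $A=k\times k[t]/(t^2)$;
\item the section ring of an ample line bundle on a chain of projective lines meeting transversally;
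\item the coordinate ring of the smooth cubic scroll in $\PP^4$ or of the Veronese surface in $\PP^5$.
\end{enumerate}
\end{enumerate}
When these conditions hold, every MCM $\wh R$-module is gradable.
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$ is Proposition \ref{prop:AR}, and the last statement is part of Theorem \ref{thm:A}.

$(3)\Rightarrow(2)$: Case (b) is clear. The singular rings in (a) and (c) have types $A_1$, $A_\infty$, $D_4$ and $D_\infty$, which are countable by \cite{BGS}. The rings in (d) are finite birational extensions of those in (c), so their MCM modules form full subcategories. In (e), $\wh R$ is a chain of completed Veronese subrings of $k[u,v]$ glued along coordinate axes, and it has countable type by \cite[Theorem 11.6]{BD}. The rings in (f) have finite type by \cite{AR2}.

$(1)\Rightarrow(3)$: Let $d=\dim R$. If $d=0$, the modules $R/(a)$ with $a\in R_1$ show that $\dim R_1\ls1$.

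Suppose that $d\gs2$. The singular locus has dimension at most one, by the graded form of \cite[Theorem 1.3]{HL} given in \cite[Theorem 2.5.9]{Th}. So $R$ is reduced. If $d=2$, then $R$ is a section ring of the connected reduced curve $\Proj R$, and every vector bundle on this curve gives a graded MCM module. By \cite{DG}, a connected reduced projective curve has uncountably many vector bundles unless it is a chain as in (e). If $d\gs3$, the main theorem of \cite{FPL} says that $\Proj R$ is of wild type unless it is a linear space, a quadric of corank at most one, a smooth surface scroll of degree $3$ or $4$, or the Veronese surface. The quartic scrolls have one-parameter families \cite{FM}. This leaves (a) and (f).

Suppose that $d=1$. Choose a nonzerodivisor $x\in R_1$, and put $A=(R_x)_0$ and $e=\dim_kA$. Let $V$ be a finite $A$-module. Take an increasing chain of subspaces $V_i$ that runs from $0$ to $V$ and satisfies $AV_i\subset V_{i+1}$. Then $\bigoplus V_ix^i$ is a graded MCM $R$-module. Inverting $x$ shows that its isomorphism class determines $V$ together with the chain.

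If $e\gs4$, take $V=A$ and the chain $0\subset V_0\subset A$ with $\dim V_0=2$. The group $A^*/k^*$, of dimension $e-1$, has uncountably many orbits on the Grassmannian of such planes, which has dimension $2(e-2)$. So $e\ls3$. The algebra $A=k[s,t]/(s,t)^2$ is excluded, since it has uncountably many cyclic modules.

If $A=k[t]/(t^3)$, take $V=k^{10}$ with its standard full flag. Divide matrices into blocks of sizes $3,4,3$, and let $t$ act by a matrix whose only nonzero blocks are the two just above the diagonal. These matrices form a space of dimension $24$. If two of them are conjugate by an upper triangular matrix, then they are conjugate by its block diagonal part, which lies in a group of dimension $6+10+6=22$. So there are uncountably many modules, and this case is excluded too.

Thus $A$ is one of $k$, $k^2$, $k[t]/(t^2)$, $k^3$ and $k\times k[t]/(t^2)$. If $\dim R_1\ls2$, then $R$ is as in (a) or (c). Otherwise $R_1=Ax$ with $e=3$, and $R$ is as in (d).
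\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and R.-O.~Buchweitz. The homological theory of maximal Cohen-Macaulay approximations. \emph{M\'em. Soc. Math. France}, 38:5--37, 1989.

\bibitem{AR} M.~Auslander and I.~Reiten. Cohen-Macaulay modules for graded Cohen-Macaulay rings and their completions. In \emph{Commutative algebra (Berkeley, CA, 1987)}, pages 21--31. Springer, 1989.

\bibitem{AR2} M.~Auslander and I.~Reiten. The Cohen-Macaulay type of Cohen-Macaulay rings. \emph{Adv. Math.}, 73:1--23, 1989.

\bibitem{BR} D.~Benson and Z.~Reichstein. Fields of definition for representations of associative algebras. \emph{Proc. Edinb. Math. Soc.}, 62, 2019.

\bibitem{BGS} R.-O.~Buchweitz, G.-M.~Greuel, and F.-O.~Schreyer. Cohen-Macaulay modules on hypersurface singularities. II. \emph{Invent. Math.}, 88:165--182, 1987.

\bibitem{BD} I.~Burban and Yu.~Drozd. Maximal Cohen-Macaulay modules over non-isolated surface singularities and matrix problems. \emph{Mem. Amer. Math. Soc.}, 248, 2017. arXiv:1002.3042.

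\bibitem{Di} E.~Dieterich. Reduction of isolated singularities. \emph{Comment. Math. Helv.}, 62:654--676, 1987.

\bibitem{DS} P.~Dowbor and A.~Skowro\'nski. Galois coverings of representation-infinite algebras. \emph{Comment. Math. Helv.}, 62:311--337, 1987.

\bibitem{Dr} Yu.~Drozd. Tame and wild matrix problems. In \emph{Representation theory II}, Lecture Notes in Math. 832, pages 242--258. Springer, 1980.

\bibitem{DG} Yu.~Drozd and G.-M.~Greuel. Tame and wild projective curves and classification of vector bundles. \emph{J. Algebra}, 246:1--54, 2001.

\bibitem{DO} Yu.~Drozd and S.~Ovsienko. Coverings of tame boxes. Preprint, Max-Planck-Institut f\"ur Mathematik, 2000.

\bibitem{DT} Yu.~Drozd and O.~Tovpyha. Graded Cohen-Macaulay rings of wild Cohen-Macaulay type. arXiv:1212.6557.

\bibitem{EH} D.~Eisenbud and J.~Herzog. The classification of homogeneous Cohen-Macaulay rings of finite representation type. \emph{Math. Ann.}, 280:347--352, 1988.

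\bibitem{FM} D.~Faenzi and F.~Malaspina. Surfaces of minimal degree of tame representation type and mutations of Cohen-Macaulay modules. \emph{Adv. Math.}, 310:663--695, 2017.

\bibitem{FMS} D.~Faenzi, F.~Malaspina, and G.~Sanna. Non-Ulrich representation type. \emph{Algebr. Geom.}, 8, 2021.

\bibitem{FPL} D.~Faenzi and J.~Pons-Llopis. The Cohen-Macaulay representation type of projective arithmetically Cohen-Macaulay varieties. \emph{\'Epijournal G\'eom. Alg\'ebrique}, 5, 2021.

\bibitem{FR} J.~Fern\'andez de Bobadilla and A.~Romano Vel\'azquez. Reflexive modules on normal Gorenstein Stein surfaces, their deformations and moduli. arXiv:1812.06543.

\bibitem{Ga} P.~Gabriel. The universal cover of a representation-finite algebra. In \emph{Representations of algebras}, Lecture Notes in Math. 903, pages 68--105. Springer, 1981.

\bibitem{GG} R.~Gordon and E.~L.~Green. Graded Artin algebras. \emph{J. Algebra}, 76:111--137, 1982.

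\bibitem{HL} C.~Huneke and G.~J.~Leuschke. Local rings of countable Cohen-Macaulay type. \emph{Proc. Amer. Math. Soc.}, 131:3003--3007, 2003.

\bibitem{Je} C.~U.~Jensen. \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}. Lecture Notes in Math. 254. Springer, 1972.

\bibitem{KMV} B.~Keller, D.~Murfet, and M.~Van den Bergh. On two examples by Iyama and Yoshino. \emph{Compos. Math.}, 147:591--612, 2011.

\bibitem{Pu} T.~J.~Puthenpurakal. On the stable category of maximal Cohen-Macaulay modules over Gorenstein rings-II. arXiv:2609.18626.

\bibitem{Ro} M.~Rosenlicht. A remark on quotient spaces. \emph{An. Acad. Brasil. Ci.}, 35:487--489, 1963.

\bibitem{Sch} F.-O.~Schreyer. Finite and countable CM-representation type. In \emph{Singularities, representation of algebras, and vector bundles}, Lecture Notes in Math. 1273, pages 9--34. Springer, 1987.

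\bibitem{Th} B.~Stone. \emph{Super-stretched and graded countable Cohen-Macaulay type}. Ph.D. thesis, University of Kansas, 2012.

\bibitem{St} B.~Stone. Super-stretched and graded countable Cohen-Macaulay type. arXiv:1301.3593.

\bibitem{St2} B.~Stone. Non-Gorenstein isolated singularities of graded countable Cohen-Macaulay type. arXiv:1307.6206.

\bibitem{Wi} J.~C.~Willems. Paradigms and puzzles in the theory of dynamical systems. \emph{IEEE Trans. Automat. Control}, 36:259--294, 1991.

\end{thebibliography}

\end{document}
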